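# Limit sets of empirical measures on surfaces: an entropy formula without hyperbolicity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Sun and Tian proved that certain connected sets of hyperbolic measures are limit sets of the empirical measures of single orbits. We treat every continuum of invariant measures of every $C^\infty$ surface diffeomorphism, and compute the entropy of the set of orbits that realize it with slowly varying empirical measures. In particular, the generic points of any invariant measure $\mu$ have Bowen and packing entropy equal to the upper limit of $h(\nu)$ as ergodic measures $\nu$ tend to $\mu$. We also obtain the entropy spectrum of every continuous observable.

## 1. Introduction

Let $f$ be a diffeomorphism of a closed manifold $M$. Fix a dense sequence $(\varphi_i)_{i\ge1}$ in the unit ball of $C(M)$, and put $\|m\|=\sum_i2^{-i}|\int\varphi_i\,dm|$ for signed measures $m$. Let
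$$E_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}.$$
The set $V(x)$ of accumulation points of $E_n(x)$ is a *continuum* (a nonempty compact connected set) of invariant probability measures. For such a continuum $K$, put $G_K=\{x:V(x)=K\}$. Thus $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$.

We write $h(\mu)$ for metric entropy, and $h^B\le h^P$ for the Bowen and packing entropies of subsets [Bo3, FH]. The entropy of the empty set, and a supremum over the empty set, are taken to be $0$.

### Previous results

Let $\omega$ be an ergodic hyperbolic measure of a $C^{1+\alpha}$ diffeomorphism, with Pesin blocks $\Lambda_l$, and let $\tilde\Lambda=\bigcup_l\operatorname{supp}(\omega|_{\Lambda_l})$. Extending Sigmund [Si], Liang, Sun and Tian [LST, Theorem 1.1] proved that if $K$ is the closure of a nonempty connected set of invariant measures carried by $\tilde\Lambda$, then $\overline{G_K}\supset\operatorname{supp}\omega$.

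For every system and every continuum $K$ one has [Bo3, PS2]
$$h^B(G_K)\le\inf_{\mu\in K}h(\mu).\tag{1}$$
The main cases in which equality is known are these.

- $K$ is a single ergodic measure (Bowen [Bo3]).
- The system has a specification-type property and uniform separation (Pfister–Sullivan [PS2]). Uniform separation is not needed for a single measure [PS2, FLP].
- $K$ is carried by $\tilde\Lambda$ and has a common hyperbolic rate, meaning that $\mu(\operatorname{supp}(\omega|_{\Lambda_l}))\to1$ uniformly in $\mu\in K$ (Liang–Liao–Sun–Tian [LLST]).
- The system is a generic Lorenz or singular hyperbolic attractor (Huang–Tian–Wang–Zhao [HTWZ]). Their proof uses increasing sequences of subsystems with specification, as did Hou and Tian [HT].

Beyond the ergodic case, these results rest on hypotheses that allow the relevant orbits to be glued. Without such hypotheses (1) can be strict. To my knowledge no formula was known for general surface diffeomorphisms, even for a single measure.

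### New results

For an invariant measure $\mu$ define
$$e(\mu)=\lim_{\eta\to0}\ \sup\{h(\nu):\nu\text{ ergodic},\ \|\nu-\mu\|<\eta\}.$$
This function is upper semicontinuous. If $f$ is $C^\infty$, so is $h$ [Ne], and hence $e\le h$.

Let $S_K$ be the set of $x\in G_K$ whose empirical measures *vary slowly*:
$$\max_{1\le j\le n}\frac jn\,\|E_j(x)-E_n(x)\|\longrightarrow0 .$$
This condition is automatic for generic points, so $S_{\{\mu\}}=G_\mu$.

**Theorem A.** *Let $f$ be any $C^\infty$ diffeomorphism of a closed surface.*

1. *For every continuum $K$ of invariant measures,*
$$h^B(S_K)=\inf_{\mu\in K}e(\mu).$$
*If this number is positive, there is a homoclinic class such that it equals $h^B(S_K\cap W)$ for every open set $W$ meeting the class.*
2. *For every invariant measure $\mu$,*
$$h^B(G_\mu)=h^P(G_\mu)=e(\mu).$$
3. *For every continuous $\varphi:M\to\mathbb R^d$ and $a\in\mathbb R^d$, the set $L_a=\{x:\int\varphi\,dE_n(x)\to a\}$ satisfies*
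$$h^B(L_a)=h^P(L_a)=\lim_{\eta\to0}\ \sup\Big\{h(\nu):\nu\text{ ergodic},\ \Big|\int\varphi\,d\nu-a\Big|<\eta\Big\}.$$

No transitivity, shadowing or domination is assumed, and the measures may have zero Lyapunov exponents. Part 2 contains a converse to the realization theorems: a measure whose generic points have positive entropy must be a limit of hyperbolic ergodic measures. Part 3 replaces the specification hypothesis in the variational principle of Takens and Verbitskiy [TV]. Theorem A is false in dimension four (§8).

For the whole set $G_K$ we get $\inf_Ke\le h^B(G_K)\le\inf_Kh$. We do not determine $h^B(G_K)$ when these bounds differ and $K$ has more than one point.

The lower bounds hold in every dimension. Let $O$ be a hyperbolic periodic orbit of saddle type, with homoclinic class $HC(O)$. We use the following notation.

- $\mathcal E(O)$ is the set of ergodic hyperbolic measures homoclinically related to $O$ in the sense of [BCS]. These measures are supported on $HC(O)$.
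- $\mathcal P(O)$ is the closure of $\mathcal E(O)$.
- $\mathcal M(O)$ is the set of invariant measures almost all of whose ergodic components lie in $\mathcal E(O)$.
- $e_O$ is defined like $e$, using only $\nu\in\mathcal E(O)$.

**Theorem B.** *Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a closed manifold, $K\subset\mathcal P(O)$ a continuum, and $W$ an open set meeting $HC(O)$.*

1. *The set $S_K\cap W\cap HC(O)$ is nonempty.*
2. *If $f$ is $C^\infty$, its Bowen entropy is at least $\inf_Ke_O$.*
3. *One has $\mathcal M(O)\subset\mathcal P(O)$. If $f$ is $C^\infty$ and $K\subset\mathcal M(O)$, then $h^B(G_K\cap W)=\inf_Kh$.*

Theorem B contains [LST, Theorem 1.1], and for $C^\infty$ maps it removes the common hyperbolic rate from [LLST]. To see this, take $O$ related to $\omega$, and let $\nu$ be ergodic with $\nu(\tilde\Lambda)=1$. For some $l$, there are subsets of $\Lambda_l$ of arbitrarily small diameter with positive measure for both $\nu$ and $\omega$. The local stable and unstable manifolds of their points cross transversally, so $\nu\in\mathcal E(O)$. Hence all invariant measures carried by $\tilde\Lambda$ lie in $\mathcal M(O)$.

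The proof of Theorem B follows the method of [Si, HT, HTWZ]. The main contribution of this paper is the matching upper bound on surfaces. We follow orbits by Yomdin charts over time intervals that can grow at either end. Each chart either is a branch of a topological horseshoe, or has past and future refinements whose incidence graph splits into forests. In a forest, one endpoint of each edge determines the other, so the chart can be extended cheaply in one time direction. Counting then shows that the branches carry all the entropy.

## 2. Proof of Theorem B

For a time interval $I$, put $d_I(x,x')=\max_{j\in I\cap\mathbb Z}d(f^jx,f^jx')$. A *horseshoe* is a transitive, locally maximal, totally disconnected hyperbolic set, possibly a periodic orbit. We use the following standard facts.

**(H1)** For $\nu\in\mathcal E(O)$ and $\eta>0$, there is a horseshoe related to $O$, of entropy greater than $h(\nu)-\eta$, all of whose invariant measures are $\eta$-close to $\nu$ ([Ka]; see [BCS, §2]).

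**(H2)** Finitely many horseshoes related to $O$ lie in a single one, which is contained in $HC(O)$. If a horseshoe contains a point $p$ of period $\pi$, then $f^\pi$ has the specification property on the mixing piece containing $p$ [Bo1].

**(H3)** If $f$ is $C^\infty$ and $\eta>0$, there is $\varepsilon>0$ with the following property. Every nonempty compact invariant set $\Lambda$ contains, for all large $\ell$, at least $e^{\ell(h_{\rm top}(\Lambda)-\eta)}$ points that are $\varepsilon$-separated for $d_{[0,\ell]}$. This follows from asymptotic entropy expansiveness [Buz] and Bowen's inequality [Bo2].

In the $C^\infty$ case with $\inf_Ke_O>0$, fix $c,\eta>0$ with $c+3\eta<\inf_Ke_O$, and take $\varepsilon$ from (H3). Otherwise put $c=0$ and take any $\varepsilon>0$. Choose a periodic point $p\in W$ related to $O$, of period $\pi$. Decrease $\varepsilon$ so that $B(p,\varepsilon)\subset W$.

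Since $K$ is a continuum, there are $\mu_j\in K$ with $\|\mu_{j+1}-\mu_j\|\to0$ whose set of accumulation points is $K$. By (H1), choose horseshoes $\Xi'_j$ related to $O$ whose invariant measures are $1/j$-close to $\mu_j$. If $c>0$, require also $h_{\rm top}(\Xi_j')>c+2\eta$. By (H2), choose increasing horseshoes $\Xi_j\supset\Xi'_j\cup\{p\}$. Their mixing pieces $\Xi_j^0\ni p$ also increase.

Let $m_j\in\pi\mathbb N$ be a specification gap on $\Xi_j^0$ for shadowing $f$-orbits with precision $\varepsilon_j=2^{-j}\varepsilon/8$. For sufficiently large $\ell_j\in\pi\mathbb N$ with $\ell_j\ge jm_j$, there is a finite set $A_j\subset\Xi'_j\cap\Xi_j^0$ such that:

- $A_j$ is $\varepsilon$-separated for $d_{[0,\ell_j-m_j]}$, and $\#A_j\ge e^{c\ell_j}$;
- $\|E_{\ell_j-m_j}(a)-\mu_j\|<2/j$ for all $a\in A_j$.

For $c=0$ one point suffices. For $c>0$, apply (H3) on $[0,\ell_j-m_j-\pi]$, keep a fraction at least $1/\pi$ of the points lying in one piece $f^i\Xi_j^0$ with $0\le i<\pi$, and apply $f^{-i}$.

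Set $T_0=0$ and $T_j=T_{j-1}+N_j\ell_j$, with $N_j$ so large that $T_j\ge j(T_{j-1}+\ell_{j+1})$. Divide $[T_{j-1},T_j]$ into $N_j$ blocks of length $\ell_j$, and choose an element of $A_j$ for each block.

Start with $x_0=p$. Specification gives $x_j\in\Xi_j^0$ which $\varepsilon_j$-shadows $x_{j-1}$ on $[0,T_{j-1}]$ and which, in each new block, $\varepsilon_j$-shadows the chosen orbit after a gap $m_j$. The points $x_j$ converge to a point $x\in W\cap HC(O)$. Its shadowing error at stage $j$ is at most $\sum_{i\ge j}\varepsilon_i$, which is at most $\varepsilon/8$ and tends to zero.

Let $T_j<n\le T_{j+1}$. Apart from at most $2n/j$ times, $[0,n)$ consists of complete blocks of stages $j$ and $j+1$. Therefore $\|E_n(x)-\mu_j\|\to0$, uniformly in such $n$, and $V(x)=K$. If $i\le n$, then either $i/n\le1/j$, or $i>T_{j-1}$ and $E_i(x)$ is also close to $\mu_j$. So $x\in S_K$, which proves part 1.

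Give the space of choices the uniform product measure. Two constructed points in the same $d_{[0,n)}$-ball of radius $\varepsilon/4$ have the same choices in all blocks ending before $n$. The choices leading into that ball therefore lie in a cylinder of measure at most
$$e^{-c(n-1-\ell_{j+1})}=e^{-cn+o(n)}.$$
Any cover of the constructed set by such balls yields a cover of the space of choices by these cylinders. Hence the constructed set has Bowen entropy at least $c$, which proves part 2.

Finally, let $\mu\in\mathcal M(O)$. Approximate $\mu$ and its entropy by a finite convex combination of measures in $\mathcal E(O)$. By (H1) and (H2), this combination is close to a measure on a single horseshoe, with arbitrarily small loss of entropy. Ergodic measures are entropy dense on a horseshoe [PS1]. Thus $\mu\in\mathcal P(O)$ and $e_O(\mu)\ge h(\mu)$. Part 3 follows from part 2 and (1). ∎

## 3. A counting theorem, and the proof of Theorem A

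From here through §7, $f$ is a $C^\infty$ diffeomorphism of a closed surface.

Let $\operatorname{cov}(Z,I,\varepsilon)$ be the least number of sets of $d_I$-diameter at most $\varepsilon$ needed to cover $Z$. It is submultiplicative under unions of time intervals. Fix $\Theta_\varepsilon\ge2$ such that $M$ is covered by $\Theta_\varepsilon$ sets of diameter at most $\varepsilon$. Then $\operatorname{cov}(M,[s,t],\varepsilon)\le\Theta_\varepsilon^{t-s+1}$.

For an invariant measure $\mu$, define
$$Z_n(\mu,\eta)=\{x:\ j\|E_j(x)-\mu\|\le\eta n\ \text{ for }1\le j\le n\},$$
$$H(\mu)=\sup_{\varepsilon>0}\ \inf_{\eta>0}\ \limsup_{n\to\infty}\frac1n\log^+\operatorname{cov}(Z_n(\mu,\eta),[0,n],\varepsilon).$$
Note that $H(\mu)\le h_{\rm top}(f)<\infty$.

**Theorem C.** *For every invariant measure $\mu$, one has $H(\mu)\le e(\mu)$.*

We prove this in §§4–7. First we deduce Theorem A.

**Part 1, upper bound.** Fix $\mu\in K$ and $\varepsilon,\delta>0$. By Theorem C there is $\eta=\eta(\mu)>0$ such that
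$$\operatorname{cov}(Z_n(\mu,\eta),[0,n],\varepsilon)\le e^{(e(\mu)+\delta)n}\quad\text{for all large }n.\tag{2}$$
By slow variation, each point of $S_K$ lies in $Z_n(\mu,\eta)$ for infinitely many $n$. So the covers in (2) with $n\ge n_0$ together cover $S_K$. Their total weight at exponent $e(\mu)+2\delta$ is at most $\sum_{n\ge n_0}e^{-\delta n}$, which tends to $0$. Thus $h^B(S_K)\le e(\mu)$.

**Part 1, lower bound.** Suppose $\chi=\inf_Ke>0$. By the spectral decomposition of Buzzi, Crovisier and Sarig [BCS, Theorem 1 and §2], there are finitely many saddle orbits $O_i$ such that:

- every ergodic measure of entropy greater than $\chi/2$ lies in some $\mathcal E(O_i)$;
- $HC(O_i)\cap HC(O_j)$ has zero topological entropy for $i\ne j$.

Each $\mu\in K$ lies in some $\mathcal P(O_i)$ with $e_{O_i}(\mu)=e(\mu)$. It lies in only one $\mathcal P(O_i)$, because $h(\mu)\ge\chi>0$ and measures in $\mathcal P(O_i)$ are supported on $HC(O_i)$. The sets $K\cap\mathcal P(O_i)$ are thus closed and disjoint. By connectedness, $K$ lies in one of them, and $e=e_{O_i}$ on $K$. Now apply Theorem B(2).

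**Part 2.** It remains to bound $h^P(G_\mu)$. We use an immediate consequence of the definition of packing entropy [FH]: if $Z\subset\bigcup_{m\in\mathbb N}Z^m$, then the packing entropy of $Z$ at scale $\varepsilon$ is at most
$$\sup_m\limsup_n\frac1n\log^+\operatorname{cov}(Z^m,[0,n],\varepsilon).\tag{3}$$
With $\eta$ as in (2), take $Z^m=\bigcap_{n\ge m}Z_n(\mu,\eta)$. These sets cover $G_\mu$, so $h^P(G_\mu)\le e(\mu)$.

**Part 3.** By compactness, the right side of the formula equals
$$b=\sup\Big\{e(\mu):\int\varphi\,d\mu=a\Big\}.$$
Since $G_\mu\subset L_a$ for these $\mu$, part 2 gives $h^B(L_a)\ge b$.

For the upper bound, fix $\varepsilon,\delta>0$. Consider the paths $\gamma$ on $[0,1]$ such that $\gamma(0)=0$ and $\gamma(t)-\gamma(s)$ is a positive measure of mass $t-s$ whenever $s<t$. They form a compact space for uniform convergence. This space contains the paths
$$\gamma_{x,n}(t)=\int_0^t\delta_{f^{\lfloor n\tau\rfloor}x}\,d\tau.$$
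Let $\mathcal G$ be the compact subset of paths for which every $\gamma(t)$ is invariant and $\int\varphi\,d\gamma(t)=ta$.

Let $\gamma\in\mathcal G$. The functions $t\mapsto\int\varphi_i\,d\gamma(t)$ are Lipschitz. So at almost every $t$ the path has a derivative $\mu_t$, which is an invariant probability with $\int\varphi\,d\mu_t=a$. Vitali's covering theorem gives finitely many disjoint intervals $[t,t+\ell]$, of total length greater than $1-\delta$, on which
$$\|\gamma(t+u)-\gamma(t)-u\mu_t\|\le\tfrac12\eta(\mu_t)\,\ell\qquad(0\le u\le\ell).$$
If $n$ is large and $\gamma_{x,n}$ lies in a sufficiently small neighborhood of $\gamma$, then $f^{\lfloor nt\rfloor}x\in Z_{\lfloor n\ell\rfloor}(\mu_t,\eta(\mu_t))$ for each of these intervals. By (2), the covering numbers of the set of such $x$ have exponential growth rate at most
$$b'=b+\delta+\delta\log\Theta_\varepsilon.$$

Finitely many such neighborhoods cover $\mathcal G$. By compactness there is $\zeta>0$ such that, for large $n$, their union contains every $\gamma_{x,n}$ with $\sup_t|\int\varphi\,d\gamma_{x,n}(t)-ta|\le\zeta$. Each $x\in L_a$ satisfies this inequality for all large $n$. By (3), the packing entropy of $L_a$ at scale $\varepsilon$ is at most $b'$. Let $\delta\to0$, and then $\varepsilon\to0$. ∎

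For the proof of Theorem C, call $(Z_k,n_k)$ a *$\mu$-sequence* if $n_k\to\infty$ and $\varnothing\ne Z_k\subset Z_{n_k}(\mu,\eta_k)$ with $\eta_k\to0$. A diagonal argument shows that $H(\mu)$ is the supremum, over all $\mu$-sequences and all $\varepsilon$, of the growth rates
$$\limsup_k\frac1{n_k}\log\operatorname{cov}(Z_k,[0,n_k],\varepsilon).$$
If $[s_k,t_k]\subset[0,n_k]$ and $(t_k-s_k)/n_k$ is bounded away from $0$, then $(f^{s_k}Z_k,\,t_k-s_k)$ is again a $\mu$-sequence.

## 4. Yomdin charts

Embed $M$ in some $\mathbb R^N$, and let $d$ be the Euclidean distance. Put $\square=[0,1]^2$ and $\|g\|_r=\max_{1\le j\le r}\sup\|D^jg\|$.

Given $r,q,\rho$, and $s\le t$ in $q\mathbb Z$, a *chart on $[s,t]$* is a $C^r$ map $\sigma:\square\to M$ with
$$\|f^j\sigma\|_r\le\rho/2\qquad\text{for all }j\in[s,t]\cap q\mathbb Z.$$
For these $j$, the set $f^j\sigma(\square)$ has diameter less than $\rho$. Charts need not be injective. The next lemma is the standard step of Yomdin theory [Yo, Gr].

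**Lemma 1.** *For every $\delta>0$ there are $r,q$ such that the following holds for all small $\rho$. For each chart $\sigma$ on $[s,t]$, there are finitely many maps $\theta:\square\to\square$, whose images cover $\square$, such that:*

- *each $\sigma\theta$ is a chart on $[s,t+q]$;*
- *each closed ball of radius $5\rho$ meets $f^{t+q}\sigma\theta(\square)$ for at most $e^{\delta q}$ of these maps.*

*The analogous statement holds for extension to $[s-q,t]$.*

*Proof.* We use the algebraic lemma [Gr, Bur]: if $T:\square\to\mathbb R^N$ is polynomial of degree less than $r$, then $T^{-1}([-1,1]^N)$ is covered by the images of at most $C$ maps $\theta:\square\to\square$ with $\|\theta\|_r\le1$ and $\|T\theta\|_r\le1$. In this proof, $C$ denotes constants depending only on $r$ and $N$.

Let $e^\lambda=\max(\|Df\|,\|Df^{-1}\|)$, and choose $r\ge2$ with $2\lambda/r<\delta/2$. Extend $f^q$ near $M$ using the nearest-point projection. For $\rho$ small in terms of $q$ and $r$, the chain rule gives
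$$\|D^r(f^{t+q}\sigma)\|\le e^{\lambda q}\rho/2+O_{q,r}(\rho^2)\le e^{\lambda q}\rho.$$
Cut $\square$ into $\lceil e^{\lambda q/r}\rceil^2$ equal squares. On each of them, after rescaling, $g=f^{t+q}\sigma$ satisfies $\|D^rg\|\le\rho$. Let $T$ be its Taylor polynomial of degree $r-1$ at the center. All derivatives of $g-T$ of orders $0,\dots,r$ are bounded by $\rho$.

Fix a grid of side $\rho$ in $\mathbb R^N$. For each grid cube $Q$ meeting $M$, with center $c$, apply the algebraic lemma to $(T-c)/2\rho$. This covers $g^{-1}(Q)$ by at most $C$ maps $\theta$ with $\|g\theta\|_r\le C\rho$. The bounds at the earlier times are multiplied by at most $C$. A further subdivision into at most $C$ squares restores all bounds to $\rho/2$.

Keep only the maps whose $g$-image meets the cube for which they were constructed. A ball of radius $5\rho$ then involves at most $C$ cubes, and so at most $Ce^{2\lambda q/r}$ maps. This is at most $e^{\delta q}$ for large $q$. Backward extension is identical, using $f^{-q}$. ∎

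## 5. Connecting stable and unstable leaves

Fix $\mu$ with $H(\mu)>0$, so that a $\mu$-sequence exists. Let $\Omega,\Omega'$ be open sets of positive $\mu$-measure. For large $k$, the orbits of the sequence visit $\Omega$ in the first third of $[0,n_k]$ and $\Omega'$ in the last third. Hence
$$f^n\Omega\cap\Omega'\ne\varnothing\quad\text{for arbitrarily large }n.\tag{4}$$

Let $X_+$ be the set of points $y$ generic for an ergodic measure $\nu_y$ of positive entropy. Define $X_0$ likewise with zero entropy. Then $\mu(X_+\cup X_0)=1$. By Ruelle's inequality, ergodic measures of positive entropy are hyperbolic of saddle type. We use three standard facts from Pesin theory; see [BP] and [BCS, §2].

**(P1) Approximation of leaves.** An ergodic measure $\nu$ of positive entropy is homoclinically related to a saddle orbit $O$. For $\nu$-almost every $y$, each compact arc of $W^u(y)$ is a $C^1$ limit of arcs of $W^u(O)$, and likewise for stable manifolds. This is Katok's theorem together with the inclination lemma.

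**(P2) Boxes.** Given $\rho,\eta>0$, there are finitely many disjoint compact sets $\Gamma_i\subset X_+$, whose union $\Gamma$ satisfies $\mu(X_+\setminus\Gamma)<\eta$, and coordinate boxes $B_i\cong[-1,1]^2$ with $\Gamma_i\subset(-\frac14,\frac14)^2$, such that:

- Each $y\in\Gamma_i$ lies on a *horizontal leaf* $x_2=u_y(x_1)$ contained in $W^u(y)$, and on a *vertical leaf* $x_1=v_y(x_2)$ contained in $W^s(y)$. Here $u_y,v_y:[-1,1]\to(-\frac12,\frac12)$ have derivatives bounded by $\frac12$.
- Two horizontal leaves of a box are equal or disjoint, and so are two vertical leaves.
- All backward iterates of horizontal leaves, and all forward iterates of vertical leaves, including the leaves themselves, have diameter at most $\rho$.

These are obtained by cutting a large Pesin block into small pieces. We also arrange that every $y\in\Gamma$ satisfies (P1) for $\nu_y$ and that $\operatorname{supp}\nu_y\subset\operatorname{supp}\mu$. Write $B_i^*=(-\frac34,\frac34)^2\subset B_i$.

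**(P3) Quadrilaterals** (cf. [BCS, Proposition 2.19]). Let $\nu,O$ be as in (P1). There is a topological embedding $Q:[-2,2]^2\to M$, avoiding any prescribed finite set, whose *core* $Q((-1,1)^2)$ has positive $\nu$-measure, horizontal sides in $W^u(O)$, and vertical sides in $W^s(O)$.

Indeed, $\nu$ is nonatomic, so it has a box as in (P2) avoiding the finite set, and it gives zero measure to each leaf. Hence two horizontal and two vertical leaves bound an open region of positive measure. Perturb these leaves using (P1), and apply the Schoenflies theorem.

A *gate* is an open *region* together with two disjoint open subsets of it, its *ends*. An arc *crosses* the gate if it lies in the region and meets both ends. Write $\mathsf G\to\mathsf G'$ if there is a single $k\ge0$ such that every arc crossing $\mathsf G$ has a subarc whose $f^k$-image crosses $\mathsf G'$. This relation is transitive.

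For $0<\kappa<\frac14$ and $y\in\Gamma_i$, define two gates in $B_i$:

- $\mathsf U_y$ has region $\{|x_1|<1,\ |x_2-u_y(x_1)|<\kappa\}$, and ends $x_1<-\frac34$ and $x_1>\frac34$.
- $\mathsf S_y$ has region $B_i^*$, and ends $x_1<v_y(x_2)-\kappa$ and $x_1>v_y(x_2)+\kappa$.

**Lemma 2.** *For all $y,z\in\Gamma$, one has $\mathsf S_z\to\mathsf U_y$.*

Step (c) below is the quadrilateral argument of [BCS]. We need only topological crossings.

*Proof.* Let $O$ be a saddle orbit. By the Hartman–Grobman theorem, some iterate of $f$ equals $(x_1,x_2)\mapsto(2x_1,x_2/2)$ in topological coordinates near a point of $O$. For small $a,b>0$, let $\mathsf N(a,b)$ be the gate with region $(-2a,2a)\times(-b,b)$ and ends $x_1<-a$ and $x_1>a$. Iterating the linear map shows that $\mathsf N(a,b)\to\mathsf N(a',b')$ for all small parameters. We therefore write $\mathsf N_O$ for any of these gates.

(a) *If an arc of $W^u(O)$ crosses a gate $\mathsf G$, then $\mathsf N_O\to\mathsf G$.*

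We may assume that the endpoints of the arc lie in the two ends. For a suitable $k$, its $f^{-k}$-image is a segment $J\times\{0\}$ with $J\subset(-a,a)$. For small $b$, the map $f^k$ sends $J\times[-b,b]$ into the region of $\mathsf G$, and its vertical sides into the two ends. Every arc crossing $\mathsf N(a,b)$ has a subarc in this rectangle joining these sides.

(b) *Let $\psi:[-1,1]^2\to M$ be an embedding such that $\psi(\{0\}\times[-1,1])$ is an arc of $W^s(O)$. Suppose that, for some $c>0$, the region of $\mathsf G$ lies in $\psi\{|x_2|\le1-c\}$, and its ends lie in $\psi\{x_1\le-c\}$ and $\psi\{x_1\ge c\}$. Then $\mathsf G\to\mathsf N_O$.*

Choose $k$ so that $f^k\psi(\{0\}\times[-1,1])\subset\{0\}\times(-b,b)$. For small $\tau$, the rectangle
$$f^k\psi\big([-\tau,\tau]\times[-1+c,1-c]\big)$$
lies in the coordinate neighborhood, within $|x_2|<b$, and meets the vertical axis only along its central segment. By invariance of domain, its two halves lie on opposite sides of that axis. So, for small $a$, its two vertical sides lie in $x_1<-2a$ and $x_1>2a$ respectively, in some order. The $f^k$-image of an arc crossing $\mathsf G$ contains a subarc joining these sides inside the rectangle, and hence a subarc crossing $\mathsf N(a,b)$.

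Now let $O,O'$ be the orbits given by (P1) for $\nu_z,\nu_y$ respectively. By (P1) and (a), $\mathsf N_{O'}\to\mathsf U_y$. By (P1), $W^s(O)$ contains a vertical graph within $\kappa/2$ of $v_z$. Straightening this graph and applying (b) gives $\mathsf S_z\to\mathsf N_O$. It remains to prove the following.

(c) *$\mathsf N_O\to\mathsf N_{O'}$.*

Assume $O\ne O'$. Take a quadrilateral $Q$ for $(\nu_z,O)$ avoiding $O'$, and a quadrilateral $Q'$ for $(\nu_y,O')$ avoiding $O$. Their cores $\Omega,\Omega'$ have positive $\mu$-measure. Choose a large $n$ as in (4).

The $f^{-n}$-images of the unstable sides of $\Omega'$ are near $O'$, and so outside $\overline\Omega$. Hence $\Omega'\not\subset f^n\Omega$, and the connected set $\Omega'$ meets $\partial f^n\Omega$. The $f^n$-images of the stable sides of $\Omega$ are near $O$, and so outside the image of $Q'$. Therefore the $f^n$-image $\gamma\subset W^u(O)$ of an unstable side meets $\Omega'$ and has its endpoints outside the image of $Q'$.

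In the coordinates $Q'$, for small $\tau$, the arc $\gamma$ has a subarc in the annulus $1-\tau\le|x|_\infty\le1+\tau$ joining its two boundary squares. Since $W^u(O)\cap W^u(O')=\varnothing$, the arc $\gamma$ is at positive distance from the horizontal sides of $\Omega'$. For small $\tau$, the subarc therefore stays in $|x_2|<1-\tau$ and passes across one vertical side. So it crosses a gate $\mathsf G$ of the type in (b) for $O'$. Then $\mathsf N_O\to\mathsf G\to\mathsf N_{O'}$. ∎

## 6. Branches and forests

Suppose that Theorem C fails. Write $H=H(\mu)$ and fix $b$ with $e(\mu)<b<H$.

### Choice of constants

We make the following choices, in this order.

1. Take $\beta>0$ such that every ergodic measure within $3\beta$ of $\mu$ has entropy at most $b$. Take any $\varepsilon>0$ so small that $d(x,x')\le\varepsilon$ implies $\|\delta_x-\delta_{x'}\|\le\beta$. Take any $\delta>0$.

2. Take $r,q,\rho$ from Lemma 1, with $\rho$ so small that $d(x,x')\le\rho$ implies $d_{[0,q]}(x,x')\le\varepsilon$. Put $\eta=\delta/(20\log\Theta_\rho)$.

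3. Take $\Gamma_i,B_i$ from (P2). Choose $\rho_1\in(0,\rho)$ so that the $2\rho_1$-neighborhoods of the $\Gamma_i$ are disjoint and lie in the respective $B_i^*$. Call a chart on $[s,t]$ *fine* if its images at times $s$ and $t$ have diameter less than $\rho_1$. Cutting $\square$ into $J=\lceil\rho/\rho_1\rceil^2$ equal squares turns any chart into fine charts.

4. Take $L\in q\mathbb N$ so large that $e^{\delta L}\ge\max(J,\,7^2\cdot3^3)$ and that there is an open set $V_0$ with $\mu(X_0\setminus V_0)<\eta$ and
$$\operatorname{cov}(V_0,[-L,L],\rho)\le e^{\delta L}.\tag{5}$$
This is possible. If $\mu(X_0)>0$, take a finite partition of diameter less than $\rho/2$. Its refinement over $[-L,L]$ has entropy $o(L)$ for the normalized restriction of $\mu$ to $X_0$. By Markov's inequality, the atoms of measure less than $e^{-\delta L}$ have total measure tending to $0$. Let $V_0$ be a small neighborhood of the remaining atoms.

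5. Take $\kappa\in(0,\frac14)$ so that two points of a box whose coordinates differ by at most $2\kappa$ have $d_{[-L,L]}$-distance less than $\rho_1$. For $y\in\Gamma_i$, let $\Delta_y\subset B_i$ be the open coordinate square of center $y$ and side $2\kappa$. Choose a finite set $Y\subset\Gamma$ such that $V_+=\bigcup_{y\in Y}\Delta_y$ contains $\Gamma$. Then
$$\mu(V_0\cup V_+)>1-2\eta.\tag{6}$$

### Branches

A *branch of length $\ell$ and type $(y,z)\in Y^2$* is a compact set $C$ of $d_{[0,\ell]}$-diameter at most $\varepsilon$ with the following property: every arc crossing $\mathsf U_y$ has a subarc in $C$ whose $f^\ell$-image crosses $\mathsf S_z$. Branches generate topological horseshoes, in the spirit of [KY].

**Lemma 3.** *Let $\mathcal B_\ell$ be the set of points $x$ that lie in a branch of length $\ell$ and satisfy $\|E_\ell(x)-\mu\|\le\beta$. There is a constant $C_1$ such that, for large $\ell$,*
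$$\operatorname{cov}(\mathcal B_\ell,[0,\ell],6\varepsilon)\le C_1e^{b\ell}.$$

*Proof.* Fix a type $(y,z)$, and let $k$ be the time given by Lemma 2 for $\mathsf S_z\to\mathsf U_y$. Take $m$ points of $\mathcal B_\ell$, at mutual $d_{[0,\ell]}$-distances greater than $3\varepsilon$, which lie in branches $C^1,\dots,C^m$ of this type. These branches are disjoint.

Put $g=f^{\ell+k}$. For each $i$, every arc crossing $\mathsf U_y$ has a subarc in $C^i$ whose $g$-image crosses $\mathsf U_y$ again. Taking nested subarcs, we realize every itinerary. So the itinerary map from the compact set
$$X=\Big\{x:g^jx\in\bigcup_iC^i\text{ for all }j\ge0\Big\}$$
is a factor map onto the one-sided full shift on $m$ symbols.

By the variational principle, $X$ carries a $g$-ergodic measure $\nu'$ of entropy at least $\log m-1$. The measure $\nu=\int E_{\ell+k}(x)\,d\nu'(x)$ is $f$-ergodic, with entropy at least $(\log m-1)/(\ell+k)$. For large $\ell$,
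$$\|\nu-\mu\|\le2\beta+2k/\ell<3\beta.$$
Hence $m\le e^{b(\ell+k)+1}$. Take maximal separated sets and sum over the finitely many types. ∎

### Cells

Let $\sigma$ be a fine chart on $[s,t]$. Apply Lemma 1 forward $L/q$ times, and then subdivide as in step 3. This gives fine charts $\sigma\theta$ on $[s,t+L]$. Call the sets $F=\theta(\square)$, indexed by $\theta$, the *future cells* of $\sigma$. Backward extension likewise gives *past cells* $P$, with fine charts on $[s-L,t]$. Each of the two families covers $\square$ by compact path-connected sets.

Write $\hat P=f^s\sigma(P)$ and $\hat F=f^t\sigma(F)$. Put
$$d^\pm(x,x')=\max_{j\in[0,L]\cap q\mathbb Z}d(f^{\pm j}x,f^{\pm j}x'),\qquad R=e^{2\delta L}.$$
Lemma 1 and the inequality $J\le e^{\delta L}$ give:

**(Y)** Each $\hat P$ has $d^-$-diameter at most $\rho$, and each closed $d^-$-ball of radius $5\rho$ meets $\hat P$ for at most $R$ past cells. The same holds for future cells with $d^+$.

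Call $P$ *marked* if $\hat P$ meets $V_+$, and then choose $y(P)\in Y$ such that $\hat P$ meets $\Delta_{y(P)}$. If marked past cells exist, then by fineness all the $y(P)$ lie in a single $\Gamma_i$, and $f^s\sigma(\square)\subset B_i^*$.

The *horizontal strip* of $y\in Y\cap\Gamma_i$ is $\{|x_2-u_y(x_1)|\le\kappa\}\subset B_i$. For marked past cells, write $P<P'$ if some horizontal strip has $\hat P$ strictly below it and $\hat P'$ strictly above it.

The horizontal leaves of a box are totally ordered. It follows that $<$ is a strict partial order. It also follows that, in any chain of cells, a strip separating two consecutive cells separates all the lower cells from all the higher ones.

Define marked future cells, and their order, in the same way using vertical strips $\{|x_1-v_z(x_2)|\le\kappa\}$.

**Lemma 4.** *The marked past cells can be colored with at most $3R$ colors so that each color class is a chain. The same holds for the marked future cells.*

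*Proof.* The connected set $\hat P\cup\Delta_{y(P)}$ lies within $d^-$-distance $2\rho$ of $y(P)$. The strip of a point $y'$ lies within $d^-$-distance $2\rho$ of $y'$. So if $d^-(y(P),y')>4\rho$, then $\hat P$ misses this strip and lies on the same side of it as $y(P)$.

Order $Y\cap\Gamma_i$ by the height of the leaves, breaking ties arbitrarily. Fix $P$ and put $y=y(P)$. Among the points at $d^-$-distance greater than $4\rho$ from $y$, let $y^+$ be the first after $y$, and $y^-$ the last before $y$, when they exist.

Suppose $y(P')$ is at distance greater than $4\rho$ from each of $y,y^+,y^-$. Then it comes after $y^+$ or before $y^-$. The strip of that point separates $\hat P$ from $\hat P'$, so $P$ and $P'$ are comparable.

Consequently, if $P'$ equals $P$ or is incomparable with $P$, then $\hat P'$ meets one of three $d^-$-balls of radius $5\rho$. By (Y), there are at most $3R$ such cells. A greedy coloring completes the proof. Future cells are treated identically. ∎

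Fix these colorings. For each pair consisting of a past color and a future color, form a bipartite graph on the marked cells of those colors. Join $P$ to $F$ when $P\cap F\ne\varnothing$ in $\square$.

**Lemma 5.** *If one of these graphs contains a cycle, then $f^s\sigma(\square)$ is a branch of length $t-s$.*

*Proof.* The diameter condition follows from step 2. Let the cycle be $P_1,F_1,P_2,\dots,P_m,F_m$, where $m\ge2$ and $P_1$ is the lowest of its past cells.

Choose $y\in Y$ whose horizontal strip has $\hat P_1$ below it and all the other $\hat P_j$ above it. The $F_j$ also form a chain. So we can choose $z\in Y$ whose vertical strip misses every $\hat F_j$ and has $\hat F_1$ and $\hat F_m$ on opposite sides. Let $F_-$ and $F_+$ be the unions of the $F_j$ whose images lie to the left and to the right of this strip. They are disjoint compact subsets of $\square$.

Let $\alpha$ be any arc crossing $\mathsf U_y$. It has a subarc $\alpha_0$ in the square $\overline{B_i^*}$ joining the two vertical sides. This subarc lies in the strip of $y$, and separates the part of the square below the strip from the part above it.

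Take the distance to $\alpha_0$, with a minus sign on the component of $\overline{B_i^*}\setminus\alpha_0$ containing the lower part, and compose it with $f^s\sigma$. This gives a continuous function $g:\square\to\mathbb R$ with
$$g<0\text{ on }P_1,\qquad g>0\text{ on }P_2\cup\dots\cup P_m,\qquad f^s\sigma(g^{-1}(0))\subset\alpha_0.$$

We claim that some component of $g^{-1}(0)$ meets both $F_-$ and $F_+$. Suppose not. Since components and quasicomponents of a compact space agree, $g^{-1}(0)$ splits into two disjoint compact sets, one missing $F_+$ and the other missing $F_-$. Urysohn's lemma then gives a continuous $w:\square\to\mathbb R$ that equals $\pm1$ on $F_\pm$ and does not vanish on $g^{-1}(0)$. Thus $(g,w)$ maps $\square$ into $\mathbb R^2\setminus\{0\}$.

Form a loop by concatenating paths in $P_1,F_1,\dots,P_m,F_m$. Along the path in $P_1$ we have $g<0$, and $w$ has opposite signs at the two endpoints, which lie in $F_m$ and $F_1$. Along the rest of the loop, $g>0$ or $w\ne0$, so the image avoids the ray $\{g\le0,\ w=0\}$. The image of the loop therefore has winding number $\pm1$ about the origin. This is impossible because $\square$ is simply connected, and the claim follows.

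The $f^s\sigma$-image of this component is a compact connected subset of $\alpha_0$. Its $f^{t-s}$-image lies in the region of $\mathsf S_z$ and meets both ends. It is therefore the required subarc of $\alpha$. Since $y$ and $z$ were chosen independently of $\alpha$, the lemma follows. ∎

If $f^s\sigma(\square)$ is not a branch, all these graphs are forests. Choose a root in each tree. In every edge, one endpoint is then the parent of the other. Cells, colors and roots are fixed once and for all for each chart and time interval.

## 7. Proof of Theorem C

Take any $\mu$-sequence. We bound its growth rate at scale $6\varepsilon$, and suppress the index $k$.

Call a time $j$ *exceptional* for $x$ if $f^jx\notin V_0\cup V_+$. By (6), the orbits in the sequence eventually have a proportion at most $3\eta$ of exceptional times. For each orbit, some residue class modulo $L$ contains at most a fraction $1/L$ of these times.

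Split the set according to this residue, keep the part with the largest covering number, shift time by the residue, and change the length by a bounded amount. The growth rate is unchanged. We may therefore assume that the sequence is $(Z,3n)$, where $L$ divides $n$ and

$$\text{each }x\in Z\text{ has at most }10\eta n/L\text{ exceptional times in }[0,3n]\cap L\mathbb Z.\tag{7}$$

For large $n$ we also have
$$\operatorname{cov}(Z,[s,t],\rho)\le e^{H(t-s)+\delta n}\qquad(0\le s\le t\le3n).\tag{8}$$
Indeed, suppose (8) fails along a subsequence. The trivial bound $\Theta_\rho^{t-s+1}$ shows that $(t-s)/n$ is then bounded away from zero. So $(f^sZ,t-s)$ is a $\mu$-sequence with growth rate at least $H+\delta/3$, contrary to the definition of $H$.

### Following an orbit

Cover $M$ by the images of $C_0$ fine charts on $[n,n]$. The number $C_0$ can be taken independent of $n$, by applying $f^{-n}$ to a fixed family of charts on $[0,0]$.

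For $x\in Z$, choose one of these charts whose image contains $x$. Pass $n/L$ times to a future cell whose chart still has $x$ in its image. After these *initial moves* we have a chart on $[n,2n]$.

Suppose the current chart $\sigma$ is on $[s,t]$. Stop if $s=0$, if $t=3n$, or if $f^s\sigma(\square)$ is a branch of length $t-s$. Otherwise choose a point of $\sigma^{-1}(x)$, and a past cell $P$ and a future cell $F$ containing that point. Moving *forward* means passing to the chart of $F$. Moving *backward* means passing to the chart of $P$. Use the first applicable rule:

1. If $f^tx\notin V_+$, move forward.
2. If $f^sx\notin V_+$, move backward.
3. Otherwise $P$ and $F$ are marked and form an edge of a forest. Move forward if $F$ is the parent of $P$, and backward if $P$ is the parent of $F$.

Under rules 1 and 2, either the point in question lies in $V_0$ or the time is exceptional. Thus there are six kinds of non-initial move. The procedure stops after at most $2n/L$ of them. We count the orbits according to how it stops.

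### Orbits that stop at a branch

Here $\ell=t-s\ge n$, so $f^sx\in\mathcal B_\ell$ when $n$ is large. Use Lemma 3 on $[s,t]$, and (8) on $[0,s]$ and $[t,3n]$. For fixed $s,t$, the covering number on $[0,3n]$ at scale $6\varepsilon$ is at most
$$C_1e^{b\ell+H(3n-\ell)+2\delta n}\le C_1e^{(2H+b+2\delta)n},\tag{9}$$
because $b<H$. There are at most $(n+1)^2$ pairs $(s,t)$.

### Orbits that stop with $t=3n$

First specify a set $A\ni x$ of $d_{[0,2n]}$-diameter at most $\rho$. By (8), $e^{(2H+\delta)n}$ choices suffice. Next specify the first chart, in $C_0$ ways, and the sequence of kinds of moves, in at most $7^{2n/L}$ ways.

Given these data and the current chart, we bound the number of possibilities for the next chart.

- **Initial moves.** The times involved lie in $[n,2n]$. So $A$ and (Y) leave at most $R$ choices.
- **Backward moves of any kind.** The times involved lie in $[0,n]$. Again there are at most $R$ choices.
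- **Forward moves under rule 3.** The set $A$ leaves at most $R$ choices for $P$. There are at most $3R$ choices for the color of $F$. Then $F$ is determined, as the parent of $P$ in the corresponding forest. This gives at most $3R^2$ choices.
- **Forward moves under rule 1 with $f^tx\in V_0$.** By (5) and (Y), there are at most $e^{\delta L}R\le R^2$ choices.
- **Forward moves at exceptional times.** By (Y), there are at most $\Theta_\rho^{L+1}R$ choices.

There are at most $3n/L$ moves in all, and (7) bounds the number of moves of the last kind. For each $A$, the number of final charts is therefore at most
$$C_0\,7^{2n/L}\,(3R^2)^{3n/L}\,\Theta_\rho^{20\eta n}\le C_0e^{14\delta n},$$
by the choices of $R$, $L$ and $\eta$.

The time interval of a final chart contains $[n,3n]$. So the intersection of its image with $A$ has $d_{[0,3n]}$-diameter at most $\varepsilon$. These orbits thus have covering number at most
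$$C_0e^{(2H+15\delta)n}.\tag{10}$$

### Orbits that stop with $s=0$

Specify instead a set $A\ni x$ of $d_{[n,3n]}$-diameter at most $\rho$. Initial moves and all forward moves now have at most $R$ choices each.

For a backward move under rule 3, specify $F$, in at most $R$ ways, and the color of $P$. Then $P$ is determined as the parent of $F$. Backward moves under rule 2 are bounded using (5), (7) and (Y), as above. The time interval of the final chart contains $[0,2n]$, so (10) holds for these orbits too.

### Conclusion

By (9) and (10), every $\mu$-sequence has growth rate at most $(2H+b+15\delta)/3$ at scale $6\varepsilon$. Since $\delta$ and $\varepsilon$ were arbitrarily small,
$$H\le\frac{2H+b}{3}.$$
This contradicts $b<H$. Theorem C follows, and with it Theorem A. ∎

## 8. Failure in dimension four

Let $g$ be the time-one map of the flow on $(\mathbb R/2\pi\mathbb Z)^2$ given by
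$$\dot\theta=\sin^2\theta+\sin^2r,\qquad\dot r=-\sin^4r.$$
Its only ergodic measures are the Dirac masses at its four fixed points.

Take a point $y$ with $0<r<\pi/2$. Along its orbit, $r$ decreases and $r(t)\asymp t^{-1/3}$. The time taken by $\theta$ to cross $[k\pi-\frac\pi2,k\pi+\frac\pi2]$ increases with $k$, tends to infinity, and is $O(t^{1/3})$, where $t$ is the time at which the crossing ends. All but a bounded part of this time is spent in any given neighborhood of $k\pi$. By monotonicity, the total durations of the even and the odd crossings up to time $t$ differ by $o(t)$. Thus $y$ is generic for
$$m=\tfrac12\big(\delta_{(0,0)}+\delta_{(\pi,0)}\big),$$
which is not a limit of ergodic measures. So even on a surface, the mere existence of generic points does not imply approximation by ergodic measures.

Now let $T$ be a hyperbolic automorphism of the two-torus, and put $f=T\times g$ and $\mu=\mathrm{Leb}\times m$. Every ergodic measure of $f$ lives over a single fixed point of $g$, so $e(\mu)=0$.

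Let $x$ be generic for $\mathrm{Leb}$. Any limit of $E_n(x,y)$ has marginals $\mathrm{Leb}$ and $m$. Its two fiber measures are $T$-invariant and absolutely continuous, so by ergodicity the limit is $\mu$. Hence $G_\mu\supset G_{\mathrm{Leb}}\times\{y\}$, and [Bo3] gives
$$h^B(G_\mu)\ge h_{\rm top}(T)>0=e(\mu).$$
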